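\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[utf8]{inputenc}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\EE{\mathbb{E}}
\newcommand\calH{\mathcal{H}}
\newcommand\eps{\varepsilon}
\newcommand\self{\mathrm{self}}
\newcommand\rel{\mathrm{rel}}
\newcommand\loc{\mathrm{loc}}
\newcommand\sym{\mathrm{sym}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\LARGE An elementary proof of the strain-gradient limit\\[2mm]
of the vectorial Peierls-Nabarro model\\[5mm]}
Claude. Autonomous unpublished manuscript\\[5mm]
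\begin{minipage}[c]{0.8\textwidth}
Conti, Garroni and M\"uller proved that the vectorial Peierls-Nabarro energy,
divided by $(\ln(1/\eps))^2$, $\Gamma$-converges to the sum of a
strain-gradient energy with linear growth and a nonlocal elastic energy. We
give a short, self-contained proof. For the lower bound we count the
increments of an integer-valued slip and show that the signed count, averaged
over length scales, is linear in the shift. For the upper bound we round a
smooth slip at random, and the two terms of the limit appear as a variance and
a squared mean. Neither the line-tension limit nor its homogenization is used.
\end{minipage}
\end{center}

\section{Introduction}

A dislocation carries an elastic energy which is spread evenly over all scales
between the lattice spacing $\eps$ and the size of the crystal, and which is
therefore of order $\ln(1/\eps)$ per unit length. When the total length of the
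dislocations is also of order $\ln(1/\eps)$, their self-energy and their mutual
interaction are comparable, and one expects a macroscopic theory of
strain-gradient type. For point dislocations in the plane such a theory was
obtained by Garroni, Leoni and Ponsiglione \cite{GLP10} under a separation
hypothesis, which was removed by Ginster \cite{Gin18}.

For dislocation lines in one slip plane, the usual starting point is the
phase-field model of Koslowski, Cuiti\~no and Ortiz \cite{KCO02}. At energies of
order $\ln(1/\eps)$ it reduces to a line-tension model. The scalar case was
treated in \cite{GM06}, following work on two-well problems \cite{ABS98}; see
\cite{GP26} for a recent extension to partial dislocations. In the vectorial
case optimal interfaces may develop microstructure \cite{CG09}, and the limit
was identified in \cite{CGM11} by a multiscale analysis. The passage from line
tension to a continuous density of dislocations was carried out in
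\cite{CGM17}, and in three dimensions in \cite{FG23}.

The limit of the phase-field model at energies of order $(\ln(1/\eps))^2$ was
described in \cite{CGM16} and established by Conti, Garroni and M\"uller in
\cite{CGM23}. Their lower bound combines an iterated mollification with two
results of \cite{CGM11}, on the approximation by $BV$ fields and on almost
one-dimensional fields, and with the homogenization theorem of \cite{CGM17}.
Their upper bound uses the same homogenization theorem, a polyhedral
approximation from \cite{CGO15} and the interface computation of \cite{GM06}.
We are not aware of another proof. Here we prove the same theorem, under the
same hypotheses, without any of these results.

The setting is as follows. For a bounded open set $\Omega\subset\R^2$ and
$u\in L^2(\Omega;\R^N)$ let
\begin{equation}\label{eqE}
\begin{split}
E_\eps[u,\Omega]:={}&\frac1\eps\int_\Omega W(u)\,dx\\
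&+\int_{\Omega\times\Omega}\Gamma(x-y)(u(x)-u(y))\cdot(u(x)-u(y))\,dxdy .
\end{split}
\end{equation}
Here $\Gamma(z):=|z|^{-3}\hat\Gamma(z/|z|)$, and $W:\R^N\to[0,\infty)$ and
$\hat\Gamma:S^1\to\R^{N\times N}_\sym$ are Borel functions such that, for some
$c>0$ and all $\xi\in\R^N$, $e\in S^1$,
\begin{gather}
\frac1c\dist^2(\xi,\Z^N)\le W(\xi)\le c\dist^2(\xi,\Z^N),\label{eqW}\\
\hat\Gamma(e)=\hat\Gamma(-e),\qquad
\frac1c|\xi|^2\le\hat\Gamma(e)\xi\cdot\xi\le c|\xi|^2.\label{eqGamma}
\end{gather}

Three energy densities are derived from $\Gamma$. A straight dislocation with
Burgers vector $b\in\Z^N$ and normal $n\in S^1$ has line tension
\begin{equation}\label{eqpsi}
\psi(b,n):=2\int_{\{x\cdot n=1\}}\Gamma(x)b\cdot b\,d\calH^1(x).
\end{equation}
With $u^0_{b,n}:=b\chi_{\{x\cdot n>0\}}$, the relaxed line tension is
\begin{equation}\label{eqpsirel}
\begin{split}
\psi_\rel(b,n):=\inf\Bigl\{\frac12\int_{J_u\cap B_1}\psi([u],\nu)\,d\calH^1:\ &
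u\in BV_\loc(\R^2;\Z^N),\\
&\supp(u-u^0_{b,n})\subset\subset B_1\Bigr\},
\end{split}
\end{equation}
where $J_u$ is the jump set, $\nu$ its normal and $[u]$ the jump. The
macroscopic density $g:\R^{N\times2}\to[0,\infty)$ is the convex envelope of
\begin{equation}\label{eqg0}
g_0(A):=\begin{cases}
0,&\text{if }A=0,\\
\psi_\rel(b,n),&\text{if }A=b\otimes n\text{ with }b\in\Z^N,\ n\in S^1,\\
\infty,&\text{otherwise.}
\end{cases}
\end{equation}
For $u\in BV(\Omega;\R^N)\cap H^{1/2}(\Omega;\R^N)$ we set
\begin{align*}
F_\self[u,\Omega]&:=\int_\Omega g(\nabla u)\,dx
+\int_\Omega g\Bigl(\frac{dD^su}{d|D^su|}\Bigr)d|D^su|,\\
F_0[u,\Omega]&:=F_\self[u,\Omega]
+\int_{\Omega\times\Omega}\Gamma(x-y)(u(x)-u(y))\cdot(u(x)-u(y))\,dxdy,
\end{align*}
and $F_0[u,\Omega]:=\infty$ for all other $u\in L^2(\Omega;\R^N)$. Throughout
the paper we abbreviate
\[
L:=\ln(1/\eps).
\]

\begin{theorem}[{\cite[Theorem 1.1]{CGM23}}]\label{theo}
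Assume \eqref{eqW} and \eqref{eqGamma}, and let $\Omega\subset\R^2$ be a bounded
connected Lipschitz domain. Then
\[
\Gamma\hbox{-}\lim_{\eps\to0}\frac1{L^2}E_\eps[\cdot,\Omega]=F_0[\cdot,\Omega]
\]
with respect to the convergence $u_\eps/L\to u$ in $L^2(\Omega;\R^N)$.
Moreover, if $E_\eps[u_\eps,\Omega]\le CL^2$ for all $\eps$, then there are
$\eps_k\to0$ and $d_k\in\Z^N$ such that $(u_{\eps_k}-d_k)/\ln(1/\eps_k)$
converges in $L^2(\Omega;\R^N)$.
\end{theorem}

The theorem is the union of Proposition \ref{propcpt} (compactness),
Proposition \ref{propupper} (upper bound) and Proposition \ref{proplower}
(lower bound). Both bounds use $g$ only through the formula of Lemma
\ref{lemmag}, in which $\psi_\rel$ no longer appears.

The main new step is in the lower bound. Round $u_\eps$ to a field $v$ with
values in $\Z^N$, and let $m_b(z)$ be the area of the set where
$v(x+z)-v(x)=b$. We show that $m_b(z)-m_{-b}(z)$, averaged over the scales,
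tends to a linear function $p_b\cdot z$. The short-range energy is then
asymptotically at least $\frac12\sum_b\psi(b,p_b)$, while
$\frac12\sum_bb\otimes p_b$ is the macroscopic slip gradient. This is the
required bound. Linearity can only fail because of triangles on whose vertices
$v$ takes three different values. Each such triangle forces $v$ to change twice
along one of five three-term progressions (Lemma \ref{lemmathree}), and double
changes are rare because their measure telescopes over the scales.

Several ingredients have a history. The reduction to integer-valued fields, and
the principle that microstructure is absent on most scales, are due to
\cite{CGM11}. Telescoping the defect in a triangle inequality is the method of
coarse differentiation \cite{EFW12}. It was applied to the monotonicity of sets
along lines in \cite{CKN11}, and Lemma \ref{lemmathree} is a finite relative of
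the fact, recalled there, that a convex set with convex complement is a
half-space. In the upper bound, staircase functions are the standard
construction \cite{CGM16}, an average over shifts is used in \cite{CGM23} to
control cross terms, and randomized rounding is a classical device
\cite{RT87}. The only outside results we rely on are the compact embedding of
$H^{1/2}$ in $L^2$, stated in Section \ref{seccpt}, and basic facts on measures
and $BV$ functions \cite{AFP00}.

\begin{remark}
The argument is specific to the scaling $L^2$. We discard errors of order $L$,
and we identify $g$ without ever computing $\psi_\rel$. In particular, we do not
obtain a new proof of the line-tension theorem of \cite{CGM11}.
\end{remark}

\section{The effective energy density}\label{secg}

We first fix some notation. The hypotheses of Theorem \ref{theo} are in force
from now on, $\eps\in(0,1/3)$, and $C$ denotes constants independent of $\eps$.
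We write $\Delta_zu(x):=u(x+z)-u(x)$. For an interval $I\subseteq(0,\infty)$ let
\[
Q[u,I]:=\int_{\Omega\times\Omega}\chi_I(|x-y|)\,
\Gamma(x-y)(u(x)-u(y))\cdot(u(x)-u(y))\,dxdy ,
\]
and let $Q[u]:=Q[u,(0,\infty)]$. The square root of $Q[\cdot,I]$ obeys the
triangle inequality, and $Q[u]$ is comparable to the squared $H^{1/2}(\Omega)$
seminorm. In polar coordinates $z=re$ we have
$\Gamma(z)\,dz=\hat\Gamma(e)\,r^{-2}dr\,d\calH^1(e)$. In particular,
\begin{equation}\label{eqtail}
Q[u,(s,\infty)]\le\frac Cs\|u\|_{L^2(\Omega)}^2\qquad\text{for all }s>0.
\end{equation}

In \eqref{eqpsi} substitute $x=e/(e\cdot n)$, with $e\in S^1$ and $e\cdot n>0$.
Then $\Gamma(x)=(e\cdot n)^3\hat\Gamma(e)$ and
$d\calH^1(x)=(e\cdot n)^{-2}d\calH^1(e)$. Since $\hat\Gamma$ is even, we obtain,
as in \cite[Section 4]{CGM23},
\begin{equation}\label{eqpsip}
\psi(b,p)=\int_{S^1}|p\cdot e|\,\hat\Gamma(e)b\cdot b\,d\calH^1(e)
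\end{equation}
for $p\in S^1$. We use \eqref{eqpsip} to define $\psi(b,p)$ for all $p\in\R^2$.
This function is continuous and positively $1$-homogeneous in $p$, and
comparable to $|b|^2|p|$.

The following formula has the same form as the one for point dislocations in
\cite{GLP10}. It rests on the familiar splitting of a multiple dislocation into
nearby simple ones; see \cite{CGM16,CGM17}.

\begin{lemma}\label{lemmag}
For all $A\in\R^{N\times2}$,
\begin{equation}\label{eqg}
g(A)=\inf\Bigl\{\sum_{j=1}^J\psi(b_j,p_j):\ A=\sum_{j=1}^Jb_j\otimes p_j,\
J\in\N,\ b_j\in\Z^N,\ p_j\in\R^2\Bigr\}.
\end{equation}
The function $g$ is subadditive, positively $1$-homogeneous and Lipschitz, and
$|A|/C\le g(A)\le C|A|$.
\end{lemma}

\begin{proof}
Let $G(A)$ be the right-hand side of \eqref{eqg}. Clearly $G$ is subadditive and
positively $1$-homogeneous. Decomposing $A$ into its rows gives
$G(A)\le C|A|$, and $|b|^2\ge|b|$ on $\Z^N$ gives $G(A)\ge|A|/C$. Hence $G$ is
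convex and Lipschitz, and it remains to show that $G=g$.

Let $u$ be admissible in \eqref{eqpsirel}. As $u$ is integer-valued, $Du$ is the
measure $[u]\otimes\nu\,\calH^1$ on $J_u$, and
$Du(B_1)=Du^0_{b,n}(B_1)=2b\otimes n$. By Jensen's inequality,
\[
G(b\otimes n)\le\frac12\int_{J_u\cap B_1}G([u]\otimes\nu)\,d\calH^1
\le\frac12\int_{J_u\cap B_1}\psi([u],\nu)\,d\calH^1 .
\]
Thus $G\le g_0$, and therefore $G\le g$.

For the converse, let $k\ge1$ be an integer, $a\in(0,1)$ and $\tau>0$ small. The
function
\[
u(x):=b\sum_{i=1}^k\chi_{\{x\cdot n>i\tau(a-|x\cdot n^\perp|)_+\}}
\]
is admissible for $\psi_\rel(kb,n)$. In $B_1$ it jumps by $kb$ on two segments
of length $1-a$, and by $b$ on each of $k$ tent-shaped curves. This gives
\[
\psi_\rel(kb,n)\le(1-a)\psi(kb,n)
+\frac a2\sum_{i=1}^k\bigl(\psi(b,n+i\tau n^\perp)+\psi(b,n-i\tau n^\perp)\bigr).
\]
Letting $\tau\to0$ and $a\to1$ we find $\psi_\rel(kb,n)\le k\psi(b,n)$. Now let
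$A=\sum_jb_j\otimes p_j$, write $p_j=\lambda_jn_j$ with $\lambda_j\ge0$ and
$n_j\in S^1$, and take $k\ge\sum_j\lambda_j$. Then $A$ is a convex combination
of $0$ and of the matrices $kb_j\otimes n_j$, the latter with weights
$\lambda_j/k$. Hence
\[
g(A)\le\sum_j\frac{\lambda_j}k\psi_\rel(kb_j,n_j)\le\sum_j\psi(b_j,p_j),
\]
and $g\le G$.
\end{proof}

By homogeneity, $F_\self[u,\Omega]=\int_\Omega g(dDu/d|Du|)\,d|Du|$.

\section{Compactness}\label{seccpt}

Compactness in $L^2$ comes from the nonlocal term alone, as in \cite{CGM23}. We
use that on a bounded Lipschitz domain every bounded sequence in
$H^{1/2}(\Omega)$ has a subsequence which converges in $L^2(\Omega)$
\cite[Theorems 5.4 and 7.1]{DPV12}. No $BV$ estimate is needed at this stage,
since it will follow from the lower bound.

\begin{proposition}\label{propcpt}
If $E_\eps[u_\eps,\Omega]\le CL^2$, then there are $d_\eps\in\Z^N$ such that
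$(u_\eps-d_\eps)/L$ converges in $L^2(\Omega;\R^N)$ along some sequence
$\eps_k\to0$.
\end{proposition}

\begin{proof}
Let $\bar u_\eps$ be the mean of $u_\eps$ over $\Omega$, and let $d_\eps\in\Z^N$
satisfy $|d_\eps-\bar u_\eps|\le N^{1/2}$. By Jensen's inequality and
\eqref{eqGamma},
\[
\|u_\eps-\bar u_\eps\|_{L^2(\Omega)}^2
\le\frac{c\,(\diam\Omega)^3}{|\Omega|}\,Q[u_\eps]\le CL^2 .
\]
Therefore $(u_\eps-d_\eps)/L$ is bounded in $H^{1/2}(\Omega;\R^N)$, and the
compact embedding applies.
\end{proof}

\section{Density and approximation}\label{secdensity}

For the upper bound we need two preparations. We reduce to smooth slips by the
usual one-sided mollification, and we decompose a smooth slip, square by square,
into scalar slips along lattice vectors.

\begin{proposition}\label{propdensity}
For every $u\in BV(\Omega;\R^N)\cap H^{1/2}(\Omega;\R^N)$ there are
$u_s\in C_c^\infty(\R^2;\R^N)$ such that $u_s\to u$ in $L^2(\Omega;\R^N)$ as
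$s\to0$ and $\limsup_{s\to0}F_0[u_s,\Omega]\le F_0[u,\Omega]$.
\end{proposition}

\begin{proof}
Since $\Omega$ is Lipschitz, there are finitely many open balls $V_i$ covering
$\overline\Omega$, open balls $V_i'$, and $s_0>0$ such that
$x+sV_i'\subset\Omega$ for all $x\in\Omega_i:=\Omega\cap V_i$ and $s\in(0,s_0)$.
Choose nonnegative $\zeta_i\in C_c^\infty(V_i)$ and
$\rho_i\in C_c^\infty(V_i')$ with $\sum_i\zeta_i=1$ in $\Omega$ and
$\int\rho_i\,d\xi=1$. Extend $u$ by zero and set
\[
u_{i,s}(x):=\int u(x+s\xi)\rho_i(\xi)\,d\xi,\qquad u_s:=\sum_i\zeta_iu_{i,s}.
\]

The function $\chi_{\Omega\times\Omega}(x,y)(u(x)-u(y))/|x-y|^{3/2}$ belongs to
$L^2(\R^4)$. On $\Omega_i\times\Omega_i$, the corresponding quotient for
$u_{i,s}$ is an average of its translates by $(s\xi,s\xi)$. Since translations
are continuous in $L^2$, we have $u_{i,s}\to u$ in $H^{1/2}(\Omega_i)$.
Furthermore,
$\|\zeta_if\|_{H^{1/2}(\Omega)}\le C\|f\|_{H^{1/2}(\Omega_i)}$, because for
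$x\in\Omega_i$ and $y\in\Omega$
\[
|(\zeta_if)(x)-(\zeta_if)(y)|\le C|x-y|\,|f(x)|+\chi_{\Omega_i}(y)|f(x)-f(y)| .
\]
Hence $u_s\to u$ in $H^{1/2}(\Omega)$, and $Q[u_s]\to Q[u]$.

In $\Omega$ we have
\[
\nabla u_s=\sum_i\zeta_i\nabla u_{i,s}+\sum_i(u_{i,s}-u)\otimes\nabla\zeta_i,
\]
and the last sum tends to $0$ in $L^1(\Omega)$. For $x\in\Omega_i$ we have
$\nabla u_{i,s}(x)=s^{-2}\int_\Omega\rho_i((y-x)/s)\,dDu(y)$. With
$\mu:=g(dDu/d|Du|)|Du|$, Jensen's inequality gives
\[
\int_\Omega\zeta_i\,g(\nabla u_{i,s})\,dx
\le\int_\Omega\int\zeta_i(y-s\xi)\rho_i(\xi)\,d\xi\,d\mu(y)
\longrightarrow\int_\Omega\zeta_i\,d\mu .
\]
We sum over $i$ and use the subadditivity of $g$ to obtain
$\limsup_{s\to0}F_\self[u_s,\Omega]\le\mu(\Omega)=F_\self[u,\Omega]$.
\end{proof}

\begin{lemma}\label{lemmasquares}
Let $u\in C_c^\infty(\R^2;\R^N)$ and $\eta>0$. There are finitely many disjoint
half-open squares $q_k$ covering $\Omega$, and finitely many $b_{kj}\in\Z^N$ and
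$f_{kj}\in C^\infty(\R^2)$, such that $u=\sum_jb_{kj}f_{kj}$ in $q_k$ and
\begin{equation}\label{eqLambda}
\Lambda:=\sum_{k,j}\int_{q_k}\psi(b_{kj},\nabla f_{kj})\,dx
\le F_\self[u,\Omega]+\eta .
\end{equation}
\end{lemma}

\begin{proof}
Take the squares of a grid of side $\ell$ which meet $\Omega$, and let $A_k$ be
the value of $\nabla u$ at the center of $q_k$. By Lemma \ref{lemmag} we can
write $A_k=\sum_jb_{kj}\otimes p_{kj}$ with
$\sum_j\psi(b_{kj},p_{kj})\le g(A_k)+\ell$. Set $f_{kj}(x):=p_{kj}\cdot x$. Then
add $N$ further terms, in which the $b_{kj}$ are the canonical basis vectors of
$\R^N$ and the $f_{kj}$ are the components of $u(x)-A_kx$. The gradients of
these components are at most $C\ell$ in $q_k$, so that
\[
\sum_j\psi(b_{kj},\nabla f_{kj})\le g(\nabla u)+C\ell\qquad\text{in }q_k,
\]
with $C$ independent of $\ell$. Since $|\partial\Omega|=0$, the area of
$\bigcup_kq_k\setminus\Omega$ tends to $0$ as $\ell\to0$. Thus \eqref{eqLambda}
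holds for small $\ell$.
\end{proof}

\section{Upper bound}\label{secupper}

The recovery sequence is obtained by rounding each of the functions $Lf_{kj}$ to
an integer, with an independent random threshold, and then mollifying on the
scale $\eps$. The result is summarized in the next lemma, which is proved after
Proposition \ref{propupper}.

\begin{lemma}\label{lemmaround}
Let $u$ and $\Lambda$ be as in Lemma \ref{lemmasquares}. There are
$u_\eps\in C^\infty_c(\R^2;\R^N)$ such that
\[
\|u_\eps-Lu\|_{L^\infty}\le C\qquad\text{and}\qquad
E_\eps[u_\eps,\Omega]\le L^2(\Lambda+Q[u])+CL .
\]
\end{lemma}

\begin{proposition}\label{propupper}
For every $u\in L^2(\Omega;\R^N)$ there are $u_\eps\in L^2(\Omega;\R^N)$ such
that $u_\eps/L\to u$ in $L^2(\Omega;\R^N)$ and
\[
\limsup_{\eps\to0}\frac1{L^2}E_\eps[u_\eps,\Omega]\le F_0[u,\Omega].
\]
\end{proposition}

\begin{proof}
If $F_0[u,\Omega]=\infty$, take $u_\eps:=Lu$. Otherwise, Proposition
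\ref{propdensity} and Lemmas \ref{lemmasquares} and \ref{lemmaround} give for
every integer $i\ge1$ a family $u^i_\eps$ with
\[
\limsup_{\eps\to0}\Bigl\|\frac{u^i_\eps}L-u\Bigr\|_{L^2(\Omega)}<\frac1i,\qquad
\limsup_{\eps\to0}\frac{E_\eps[u_\eps^i,\Omega]}{L^2}<F_0[u,\Omega]+\frac1i .
\]
Take $u_\eps:=u_\eps^{i(\eps)}$, where $i(\eps)\to\infty$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemmaround}]
Let $t$ be uniformly distributed in $[0,1)$, and let $\EE$ denote expectation.
Then $\EE\lfloor s+t\rfloor=s$ for every $s\in\R$. The random variable
$\lfloor s'+t\rfloor-\lfloor s+t\rfloor$ has mean $s'-s$ and takes only the
values $\lfloor s'-s\rfloor$ and $\lfloor s'-s\rfloor+1$. If $\alpha$ is the
fractional part of $s'-s$, its variance is therefore
\begin{equation}\label{eqvar}
\alpha(1-\alpha)\le\min\{\alpha,1-\alpha\}\le|s'-s| .
\end{equation}

Let $t_{kj}$ be independent copies of $t$. We define the rounding error
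\[
w:=\sum_jb_{kj}\bigl(\lfloor Lf_{kj}+t_{kj}\rfloor-Lf_{kj}\bigr)
\qquad\text{in }q_k,
\]
and $w:=0$ outside the squares. Then $|w|\le C$, $\EE w=0$, and $Lu+w\in\Z^N$ in
$\Omega$.

Let $z=re$ with $e\in S^1$ and $0<r\le1$. If $x$ and $x+z$ lie in the same square
$q_k$, then independence and \eqref{eqvar} give
\[
\EE\bigl[\hat\Gamma(e)\Delta_zw(x)\cdot\Delta_zw(x)\bigr]
\le L\sum_j|\Delta_zf_{kj}(x)|\,\hat\Gamma(e)b_{kj}\cdot b_{kj}.
\]
Since $q_k$ is convex, the integral of $|\Delta_zf_{kj}|$ over these $x$ is at
most $r\int_{q_k}|\nabla f_{kj}\cdot e|\,dx$. All other points with
$\Delta_zw(x)\ne0$ lie within distance $r$ of $\bigcup_k\partial q_k$, hence in
a set of area at most $Cr$. Consequently
\begin{equation}\label{eqincr}
\EE\int_{\R^2}\hat\Gamma(e)\Delta_{re}w\cdot\Delta_{re}w\,dx\le r\,(L\gamma(e)+C),
\end{equation}
where
\[
\gamma(e):=\sum_{k,j}\int_{q_k}|\nabla f_{kj}\cdot e|\,
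\hat\Gamma(e)b_{kj}\cdot b_{kj}\,dx .
\]
By \eqref{eqpsip}, $\int_{S^1}\gamma\,d\calH^1=\Lambda$.

Let $\rho_\eps$ be a standard mollifier supported in $B_\eps$, and set
$w_\eps:=\rho_\eps*w$ and $u_\eps:=Lu+w_\eps$. Clearly $|u_\eps-Lu|\le C$. We
have
\[
w_\eps-w=\int\rho_\eps(z)\Delta_{-z}w\,dz,\qquad
\nabla w_\eps=\int\Delta_{-z}w\otimes\nabla\rho_\eps(z)\,dz,
\]
and $\EE\|\Delta_zw\|^2_{L^2(\R^2)}\le CL\eps$ for $|z|\le\eps$ by
\eqref{eqincr}. Hence
\begin{equation}\label{eqmoll}
\EE\|w_\eps-w\|_{L^2(\R^2)}^2\le CL\eps,\qquad
\EE\|\nabla w_\eps\|_{L^2(\R^2)}^2\le CL/\eps .
\end{equation}

Since $W(u_\eps)\le c|w_\eps-w|^2$ in $\Omega$, the first term of $E_\eps$ has
expectation at most $CL$. Since $\EE w_\eps=0$, the second term has expectation
\[
\EE Q[u_\eps]=L^2Q[u]+\EE Q[w_\eps].
\]
We split $Q[w_\eps]$ into three ranges. By \eqref{eqtail},
$Q[w_\eps,(1,\infty)]\le C$. By \eqref{eqmoll} and
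$\|\Delta_zw_\eps\|_{L^2}\le|z|\,\|\nabla w_\eps\|_{L^2}$,
\[
\EE Q[w_\eps,(0,\eps]]\le C\eps\,\EE\|\nabla w_\eps\|^2_{L^2(\R^2)}\le CL .
\]
Finally, by Jensen's inequality \eqref{eqincr} also holds for $w_\eps$, so that
\[
\EE Q[w_\eps,(\eps,1]]
\le\int_{S^1}\int_\eps^1(L\gamma(e)+C)\,\frac{dr}r\,d\calH^1(e)\le L^2\Lambda+CL .
\]
Altogether $\EE E_\eps[u_\eps,\Omega]\le L^2(\Lambda+Q[u])+CL$. For each $\eps$
we fix values of the $t_{kj}$ for which the energy does not exceed its
expectation.
\end{proof}

\section{Lower bound}\label{seclower}

Interactions at distances of order one produce the term $Q[u]$, by continuity.
The self-energy is produced by the distances between $\eps^{1-\delta}$ and
$\eps^\delta$, where $\delta$ is small. On these scales the phase field can be
replaced by the nearest lattice point at negligible cost.

\begin{proposition}\label{proplower}
If $u_\eps/L\to u$ in $L^2(\Omega;\R^N)$ along a sequence $\eps\to0$, then along
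this sequence
\[
F_0[u,\Omega]\le\liminf_{\eps\to0}\frac1{L^2}E_\eps[u_\eps,\Omega].
\]
\end{proposition}

We deduce this from a local estimate for integer-valued fields. Given
$\delta\in(0,1/3)$, fix $\theta\in C_c^1((\delta,1-\delta);[0,1])$ with
$\int\theta\,ds=1-3\delta$, extend it by zero, and set
\[
\theta_\eps(r):=\theta\Bigl(\frac{\ln r}{\ln\eps}\Bigr),\qquad
I_\eps:=(\eps^{1-\delta},\eps^\delta).
\]
Then $\theta_\eps$ is supported in $I_\eps$ and
\begin{equation}\label{eqtheta}
\frac1L\int_0^\infty\theta_\eps(r)\,\frac{dr}r=1-3\delta .
\end{equation}
For $\phi\in C_c^1(\Omega)$, and $v\in L^2(\Omega;\R^N)$ extended by zero, let
\[
Q^\phi_\eps[v]:=\int_{\R^2}\int_{\R^2}\phi(x)\,\theta_\eps(|z|)\,
\Gamma(z)\Delta_zv(x)\cdot\Delta_zv(x)\,dxdz .
\]
The limit $u$ is not yet known to be in $BV$, so we work with the distributional
quantity
\[
A_\phi:=-\int_\Omega u\otimes\nabla\phi\,dx .
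\]

\begin{proposition}\label{proplocal}
Assume that, along a sequence $\eps\to0$, the functions
$v_\eps\in L^2(\Omega;\Z^N)$ satisfy $v_\eps/L\to u$ in $L^2(\Omega;\R^N)$ and
$Q[v_\eps,(\eps,\infty)]\le CL^2$. Then for every $\phi\in C_c^1(\Omega;[0,1])$
\[
(1-3\delta)\,g(A_\phi)\le\liminf_{\eps\to0}\frac1{L^2}Q^\phi_\eps[v_\eps].
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{proplower}]
Passing to a subsequence, we may assume that $L^{-2}E_\eps[u_\eps,\Omega]$ has a
finite limit $E^*$. Let $v_\eps$ be obtained by rounding each component of
$u_\eps$ to a nearest integer. By \eqref{eqW},
$\|u_\eps-v_\eps\|_{L^2(\Omega)}^2\le C\eps L^2$, and then \eqref{eqtail} gives
\[
Q[u_\eps-v_\eps,(\eps,\infty)]\le CL^2,\qquad
Q[u_\eps-v_\eps,I_\eps]\le C\eps^\delta L^2 .
\]
By the triangle inequality, $v_\eps$ satisfies the hypotheses of Proposition
\ref{proplocal}, and $Q[v_\eps,I_\eps]\le Q[u_\eps,I_\eps]+o(L^2)$.

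Let $\phi_1,\dots,\phi_J\in C_c^1(\Omega;[0,1])$ with $\sum_j\phi_j\le1$, and let
$s>0$. For small $\eps$ we have
$\sum_jQ_\eps^{\phi_j}[v_\eps]\le Q[v_\eps,I_\eps]$, and $I_\eps$ is disjoint
from $(s,\infty)$. Hence
\[
\sum_jQ_\eps^{\phi_j}[v_\eps]+Q[u_\eps,(s,\infty)]\le E_\eps[u_\eps,\Omega]+o(L^2).
\]
We divide by $L^2$ and let $\eps\to0$, using Proposition \ref{proplocal} and the
continuity of $Q[\cdot,(s,\infty)]$ on $L^2$, which follows from
\eqref{eqtail}. Letting then $\delta\to0$ and $s\to0$, we obtain
\begin{equation}\label{eqsum}
\sum_jg(A_{\phi_j})+Q[u]\le E^* .
\end{equation}

In particular $u\in H^{1/2}(\Omega;\R^N)$. Every $\phi\in C_c^1(\Omega;[-1,1])$
is the difference of the two functions
$\zeta(1\pm\phi)/2\in C_c^1(\Omega;[0,1])$, where $\zeta$ is a cutoff equal to
$1$ on $\supp\phi$. Thus \eqref{eqsum} with $J=1$, together with
$g(A)\ge|A|/C$, gives $|A_\phi|\le CE^*$ for all such $\phi$. This means that
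$u\in BV(\Omega;\R^N)$, and $A_\phi=\int_\Omega\phi\,dDu$.

Let $K_1,\dots,K_J\subset\Omega$ be disjoint compact sets. Letting $\phi_j$
converge pointwise to $\chi_{K_j}$ in \eqref{eqsum}, we find
\[
\sum_jg(Du(K_j))+Q[u]\le E^* .
\]
By inner regularity this extends to disjoint Borel sets. Given $\eta>0$, choose a
finite Borel partition of $\Omega$ such that on each $K_j$ the unit matrix field
$dDu/d|Du|$ stays within $\eta$ of a constant. Since $g$ is Lipschitz and
$1$-homogeneous, $\sum_jg(Du(K_j))\ge F_\self[u,\Omega]-C\eta|Du|(\Omega)$. As
$\eta$ is arbitrary, $F_0[u,\Omega]\le E^*$.
\end{proof}

All the geometry needed for Proposition \ref{proplocal} is contained in the next
lemma. We say that a map $v:\R^2\to\Z^N$ \emph{changes twice at $(x,z)$} if
$v(x-z)\ne v(x)$ and $v(x)\ne v(x+z)$.

\begin{lemma}\label{lemmathree}
If $v(x)$, $v(x+a)$ and $v(x+a')$ are pairwise distinct, then $v$ changes twice
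at one of the five pairs
\begin{gather*}
(x+a,\,a),\qquad(x+a',\,a'),\qquad(x+a,\,a-2a'),\qquad(x+a',\,a'-2a),\\
(x,\,2a-2a').
\end{gather*}
\end{lemma}

\begin{proof}
We may take $x=0$. Suppose that $v$ changes twice at none of the first four
pairs. The first pair corresponds to the progression $0,a,2a$, and since
$v(0)\ne v(a)$ we get $v(2a)=v(a)$. In the same way $v(2a')=v(a')$. The third
pair corresponds to the progression $2a',a,2a-2a'$, and since
$v(2a')=v(a')\ne v(a)$ we get $v(2a-2a')=v(a)$. In the same way
$v(2a'-2a)=v(a')$. The last two values differ from $v(0)$, so $v$ changes twice
at the fifth pair.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proplocal}]
We write $v$ for a Borel representative of $v_\eps$, extended by zero to $\R^2$,
and we also omit the index $\eps$ from the following quantities. For $z\in\R^2$
and $b\in\Z^N$ let
\[
m_b(z):=\int_{\{\Delta_zv=b\}}\phi\,dx,\qquad h_b:=m_b-m_{-b},
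\]
\[
m:=\sum_{b\ne0}m_b,\qquad M:=\sum_b|b|^2m_b .
\]
Then $|h_b|\le m\le M$ and $M(z)=\int\phi\,|\Delta_zv|^2dx$. We define the
average over scales of a function $f$ on $\R^2$ by
\[
\av f(z):=\frac1{L^2}\int_0^\infty\theta_\eps(r)f(rz)\,\frac{dr}{r^2}.
\]
In polar coordinates the energy reads
\begin{equation}\label{eqenergy}
\frac1{L^2}Q_\eps^\phi[v]
=\sum_b\int_{S^1}\av{m_b}(e)\,\hat\Gamma(e)b\cdot b\,d\calH^1(e).
\end{equation}
We shall translate bounded integrands freely, using that for measurable
$\omega:\R^2\to[-1,1]$ and $a\in\R^2$
\begin{equation}\label{eqshift}
\Bigl|\int\phi(x)\omega(x+a)\,dx-\int\phi(x)\omega(x)\,dx\Bigr|
\le|a|\,\|\nabla\phi\|_{L^1}.
\end{equation}
Errors of this size disappear in the average: if $|f(z)|\le C|z|$ for all $z$,
then $|\av f(z)|\le C|z|/L$ by \eqref{eqtheta}. In the limits below,
$\eps\to0$ while $z$, $z'$, $\lambda$ and $b$ are fixed.

\medskip
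\emph{Step 1: The averages are bounded.} We claim that for every $z\in\R^2$
\begin{equation}\label{eqbounded}
\limsup_{\eps\to0}\frac1{L^2}\int_{I_\eps}M(rz)\,\frac{dr}{r^2}<\infty .
\end{equation}
Let $0<|a|<\dist(\supp\phi,\partial\Omega)$ and $x\in\supp\phi$. Then
$x+a\in\Omega$. Every $y\in B_{|a|/4}(x+a/2)$ lies in $\Omega$, and its distances
from $x$ and from $x+a$ lie in $(|a|/4,|a|)$. We average the inequality
\[
|\Delta_av(x)|^2\le2|v(x+a)-v(y)|^2+2|v(y)-v(x)|^2
\]
over these $y$ and integrate in $x$. With \eqref{eqGamma} this yields
\[
M(a)\le C|a|\,Q[v,(|a|/4,|a|)].
\]
Now take $a=rz$ with $z\ne0$ and $r\in I_\eps$. For small $\eps$ this choice is
admissible and $|a|/4>\eps$. A given distance belongs to $(r|z|/4,r|z|)$ for a
set of $r$ of measure $\ln4$ with respect to $dr/r$. Therefore
\[
\int_{I_\eps}M(rz)\,\frac{dr}{r^2}\le C|z|\,Q[v,(\eps,\infty)]\le C|z|L^2,
\]
which proves \eqref{eqbounded}.

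\medskip
\emph{Step 2: The averages are asymptotically homogeneous.} Let $f$ be $m$ or
$h_b$, and let $\lambda>0$. By a change of variables,
\[
\av f(\lambda z)-\lambda\av f(z)=\frac\lambda{L^2}\int_0^\infty
\bigl(\theta_\eps(r/\lambda)-\theta_\eps(r)\bigr)f(rz)\,\frac{dr}{r^2}.
\]
The difference of the two weights is at most
$\|\theta'\|_{L^\infty}|\ln\lambda|/L$, and for small $\eps$ it vanishes outside
$I_\eps$. Since $|f|\le M$, \eqref{eqbounded} gives
\begin{equation}\label{eqhom}
\av f(\lambda z)-\lambda\av f(z)\to0 .
\end{equation}

\medskip
\emph{Step 3: Double changes are rare.} Let $\kappa(z)$ be the integral of $\phi$
over the set of $x$ such that $v$ changes twice at $(x,z)$. The indicator
function of this set is at most
\[
\chi_{\{v(x-z)\ne v(x)\}}+\chi_{\{v(x)\ne v(x+z)\}}-\chi_{\{v(x-z)\ne v(x+z)\}} .
\]
Indeed, this expression is at least $1$ if $v$ changes twice, and is $0$
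otherwise. Integrating against $\phi$ and using \eqref{eqshift}, we obtain
\[
0\le\kappa(z)\le2m(z)-m(2z)+C|z| ,
\]
where $C$ depends only on $\phi$. By \eqref{eqhom} with $f=m$ and $\lambda=2$,
\begin{equation}\label{eqkappa}
\av\kappa(z)\to0\qquad\text{for every }z\in\R^2 .
\end{equation}

\medskip
\emph{Step 4: The signed averages are asymptotically additive.} We have
$h_b(z)=\int\phi\,\omega_b(\Delta_zv)\,dx$, where
$\omega_b:=\chi_{\{b\}}-\chi_{\{-b\}}$. Since $\omega_b$ is odd,
\[
\omega_b(\xi+\xi')=\omega_b(\xi)+\omega_b(\xi')
\qquad\text{if one of $\xi$, $\xi'$, $\xi+\xi'$ is zero.}
\]
We apply this to $\xi=\Delta_zv(x)$ and $\xi'=\Delta_{z'}v(x+z)$, whose sum is
$\Delta_{z+z'}v(x)$. The identity can fail only on the set $T$ of those $x$ for
which $v(x)$, $v(x+z)$ and $v(x+z+z')$ are pairwise distinct. By
\eqref{eqshift}, and by Lemma \ref{lemmathree} with $a=z$ and $a'=z+z'$,
\begin{align*}
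|h_b(z+z')-h_b(z)-h_b(z')|&\le3\int_T\phi\,dx+C|z|\\
&\le3\sum_{i=1}^5\kappa(z_i)+C(|z|+|z'|).
\end{align*}
Here $z_1,\dots,z_5$ are the second entries of the five pairs in the lemma, which
are fixed linear combinations of $z$ and $z'$, and $C$ depends only on $\phi$. We
replace $(z,z')$ by $(rz,rz')$ and average over $r$. By \eqref{eqkappa},
\begin{equation}\label{eqadd}
\av{h_b}(z+z')-\av{h_b}(z)-\av{h_b}(z')\to0 .
\end{equation}

\medskip
\emph{Step 5: Conclusion.} We pass to a subsequence along which the lower limit
in the statement is a limit. Let $e_1,e_2$ be the canonical basis of $\R^2$. By
\eqref{eqbounded} and a diagonal argument, we may also assume that
$\av{h_b}(e_1)$ and $\av{h_b}(e_2)$ converge for every $b\in\Z^N$. Let
$p_b\in\R^2$ be the vector of these two limits. Since $h_b(0)=0$, \eqref{eqadd}
gives $\av{h_b}(-z)+\av{h_b}(z)\to0$. Together with \eqref{eqhom} and
\eqref{eqadd} this implies
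\begin{equation}\label{eqlinear}
\av{h_b}(z)\to p_b\cdot z\qquad\text{for every }z\in\R^2 .
\end{equation}
In \eqref{eqenergy} we pair $b$ with $-b$ and use $m_b+m_{-b}\ge|h_b|$. By
Fatou's lemma and \eqref{eqpsip},
\begin{equation}\label{eqfatou}
\begin{split}
\liminf_{\eps\to0}\frac1{L^2}Q_\eps^\phi[v]
&\ge\frac12\sum_b\int_{S^1}|p_b\cdot e|\,\hat\Gamma(e)b\cdot b\,d\calH^1(e)\\
&=\frac12\sum_b\psi(b,p_b).
\end{split}
\end{equation}

To relate the vectors $p_b$ to $u$, consider
$P(z):=\int\phi\,\Delta_zv\,dx=\sum_bb\,m_b(z)$. Since $v/L\to u$ in $L^2$ and
$\phi\in C_c^1(\Omega)$,
\[
\frac{P(rz)}{rL}=\int\frac{\phi(x-rz)-\phi(x)}r\,\frac{v(x)}L\,dx\to A_\phi z
\qquad\text{uniformly for }r\in I_\eps .
\]
By \eqref{eqtheta} it follows that $\av P(z)\to(1-3\delta)A_\phi z$. On the other
hand, for every $R>0$,
\[
\Bigl|P-\frac12\sum_{|b|\le R}b\,h_b\Bigr|\le\sum_{|b|>R}|b|\,m_b\le\frac MR .
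\]
We average this inequality at $z=e_1$ and $z=e_2$ and let $\eps\to0$. By
\eqref{eqbounded} and \eqref{eqlinear},
\[
\Bigl|(1-3\delta)A_\phi-\frac12\sum_{|b|\le R}b\otimes p_b\Bigr|\le\frac CR ,
\]
with $C$ independent of $R$. Lemma \ref{lemmag} now gives
\[
(1-3\delta)\,g(A_\phi)\le\frac12\sum_{|b|\le R}\psi(b,p_b)+\frac CR .
\]
Letting $R\to\infty$ and comparing with \eqref{eqfatou} completes the proof.
\end{proof}

\end{document}
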